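# Rigid and non-rigid graphs of hyperbolic manifold groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove quasi-isometric rigidity for acylindrical graphs of cubulated closed hyperbolic manifold groups of dimension at least three, provided the edge groups are infinite, quasi-convex and of codimension at least two. This removes the malnormality and non-elementary hypotheses from a theorem of Margolis–Shepherd–Stark–Woodhouse. We then show that the theorem fails if the edge groups are allowed to be trivial, to have codimension one, or to be glued non-acylindrically. In particular, there is an amalgam of two closed hyperbolic 3-manifold groups along a malnormal quasi-convex subgroup that is not even action rigid.

## 1. Introduction

A finitely generated group is *quasi-isometrically rigid* if every finitely generated group quasi-isometric to it is virtually isomorphic to it. It is *action rigid* if this holds for every group that acts geometrically with it on a common proper metric space. A closed hyperbolic manifold group of dimension at least three has neither property. We ask when gluing such groups together produces a rigid group.

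Mosher–Sageev–Whyte [MSW], together with the pattern rigidity theorems of Schwartz [Sc] and Biswas [Bi], showed that many *classes* of such graphs of groups are closed under quasi-isometry. Margolis–Shepherd–Stark–Woodhouse [MSSW, Theorem A] proved rigidity of the individual group when the vertex groups are cubulated. They assume that the edge groups at each vertex form an almost malnormal family, are non-elementary, and are quasi-convex of cohomological codimension at least two. We prove the following.

**Theorem A** (Section 5). *Let $\Gamma$ be the fundamental group of a finite graph of groups with at least one edge, satisfying the following.*

1. *Each vertex group is cubulated and is the fundamental group of a closed hyperbolic manifold of dimension at least three.*
2. *Each edge group is infinite, and is quasi-convex of cohomological codimension at least two in the adjacent vertex groups.*
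3. *The action on the Bass–Serre tree is acylindrical.*

*Then every finitely generated group quasi-isometric to $\Gamma$ is abstractly commensurable to $\Gamma$.*

Condition (3) says that, for some $k$, paths of length $k$ have trivial stabilizer. Malnormality is the case $k=2$. The edge groups in Theorem A may be cyclic, and they may overlap, be nested or coincide.

**Corollary B.** *Let $F$ be a nontrivial finitely generated free group embedded in two closed hyperbolic 3-manifold groups $\Gamma_1,\Gamma_2$, and malnormal in at least one of them. Then $\Gamma_1*_F\Gamma_2$ is quasi-isometrically rigid.*

The case $F=\mathbb Z$ is left open in [MSSW, §11.2]. The closest earlier results for cyclic edge groups concern surface vertex groups (Taam–Touikan [TT]) and virtually free vertex groups (Shepherd–Woodhouse [SW]).

### 1.1. Failure of rigidity

Trivial edge groups must be excluded. For a closed hyperbolic 3-manifold $N$, the groups $\pi_1N*\pi_1N$ and $\pi_1N*\pi_1N*\mathbb Z$ are quasi-isometric [PW]. They are not commensurable, as the ratio of Euler characteristic to the total volume of the one-ended factors shows.

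One might hope that codimension and acylindricity are only needed for the proof. Both hopes fail, already in dimension three.

**Theorem C** (Section 6). *There is an amalgam of two closed hyperbolic 3-manifold groups along a subgroup $E$, malnormal and quasi-convex in both, that is not action rigid. The group $E$ is the free product of a closed surface group and a free group.*

This amalgam satisfies every hypothesis of [MSSW, Theorem A] except the one on codimension.

**Theorem D** (Section 7). *There is an HNN extension of a closed hyperbolic 3-manifold group over quasi-convex free subgroups of rank two that is hyperbolic but not action rigid.*

So condition (3) cannot be weakened to hyperbolicity of $\Gamma$.

The introduction of [MSSW] raises the possibility that lattices in rank one symmetric spaces are the only hyperbolic groups that fail to be action rigid. Theorems C and D show that they are not. Neither group splits over a finite or two-ended subgroup, since its manifold subgroups would be elliptic in such a splitting and adjacent ones share a non-elementary subgroup. They therefore lie outside the three known sources of non-rigid hyperbolic groups listed in [SW, §1].

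By Corollary B, the surface factor in Theorem C is needed. So is the free factor.

**Theorem E** (Section 6.1). *Let $\Gamma$ be the fundamental group of a finite graph of closed hyperbolic 3-manifold groups with at least one edge. Suppose the edge groups at each vertex form a malnormal family of quasi-convex closed surface groups. Then $\Gamma$ is quasi-isometrically rigid.*

### 1.2. Methods of proof

The proof in [MSSW] passes through a common model geometry, which requires quasi-isometries to have uniform constants. This fails for cyclic edge groups, so we work with the full quasi-isometry group acting on the boundary. There are three steps.

1. We replace the Bass–Serre tree by a canonical one, iterating the tree of cylinders construction of Guirardel–Levitt [GL].
2. We intersect all conjugates of the two groups on each vertex boundary. This resembles the localized cores of [MSSW, §9]. The new point is that, once both groups are deep enough, these intersections automatically match along edges. Lemma 4.2 replaces both the commanding hypothesis of [MSSW] and the stretch ratios of [CM, SW].
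3. We solve gluing equations by Leighton's counting argument [Le].

The counterexamples twist a group by a character of a subgroup that survives in every finite cover. They reverse Haglund's use of separability to kill holonomy [Ha]. The character comes from the non-separability in ascending HNN extensions observed by Blass–Neumann [BN].

### 1.3. Open questions

We do not remove the cubulation hypothesis. It is automatic in dimension three [KM, BW], and we do not know whether it is needed in higher dimensions. We also do not classify the rigid examples with codimension one edge groups.

## 2. Preliminaries

### 2.1. Limit sets

Write $\Lambda H$ for the limit set of a subgroup $H$ of a hyperbolic group. If $H$ and $H'$ are infinite and quasi-convex, then $H$ has finite index in the stabilizer of $\Lambda H$, and $\Lambda(H\cap H')=\Lambda H\cap\Lambda H'$.

A family of subsets of a compact metric space is *null* if, for each $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$. In particular, only finitely many members contain a given pair of points.

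**Lemma 2.1.** *Let $\Delta$ be hyperbolic, and let $\mathcal F$ be a $\Delta$-invariant family of closed subsets of $\partial\Delta$, each with at least two points. Then $\mathcal F$ is null if and only if it consists of finitely many orbits of limit sets of quasi-convex subgroups.*

*Proof.* The family is null exactly when each vertex of the Cayley graph lies in the weak convex hulls of only finitely many members. This holds exactly when there are finitely many orbits and the stabilizer of each member acts cocompactly on its hull. ∎

### 2.2. Graphs of groups

An acylindrical finite graph of hyperbolic groups with quasi-convex edge groups has hyperbolic fundamental group, in which the vertex and edge groups are quasi-convex [BF, Ka].

Let a hyperbolic group $\Gamma$ act cocompactly and without inversions on a tree $T$, with infinite quasi-convex edge stabilizers. The vertex stabilizers are then quasi-convex. Put $Z=\partial\Gamma$. We call $S_v=\Lambda\Gamma_v$ a *vertex set* and $\Lambda_e=\Lambda\Gamma_e$ an *edge set*.

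An oriented edge $e$ runs from $\iota(e)$ to $\tau(e)$, and $\operatorname{lk}(v)=\{e:\tau(e)=v\}$. Let $Z_e$ be the limit set of the half of the tree of spaces on the side of $\tau(e)$. The following facts are standard [Bo, §1; Da, §2]:

$$Z_e\cup Z_{\bar e}=Z,\qquad Z_e\cap Z_{\bar e}=\Lambda_e,\qquad S_v=\bigcap_{e\in\operatorname{lk}(v)}Z_e,\qquad S_u\cap S_w=\bigcap_{e\subset[u,w]}\Lambda_e\quad(u\ne w).$$

Moreover, among the edges pointing away from a fixed vertex, only finitely many have $\operatorname{diam}Z_e>\varepsilon$.

**Lemma 2.2.** *Suppose $A\subset Z$ has at least two points and lies in $Z_e$ or in $Z_{\bar e}$ for every edge $e$. Then $A$ lies in a vertex set.*

*Proof.* Fix a vertex $v_0$. Only finitely many edges pointing away from $v_0$ satisfy $A\subset Z_e$. Let $v$ be the terminal vertex of a farthest one, or $v_0$ if there is none. Then $A\subset Z_e$ for all $e\in\operatorname{lk}(v)$. ∎

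### 2.3. Virtually special groups

By virtually special we mean virtually compact special. We use the following results.

- **(S1)** A cubulated hyperbolic group is virtually special [Ag].
- **(S2)** A hyperbolic group that splits as a finite graph of virtually special groups over quasi-convex subgroups is virtually special [Wi2, Theorem 13.3].
- **(S3)** A virtually special hyperbolic group is virtually torsion-free, and its quasi-convex subgroups are separable and virtually special [HW].
- **(S4)** A finitely generated subgroup of a closed hyperbolic 3-manifold group is quasi-convex if it is free or a nontrivial free product. This follows from tameness [CG] and the covering theorem [Ca].

## 3. A canonical tree

**Assumption 3.1.** A hyperbolic group $\Gamma$ acts cocompactly and without inversions on a tree $T_0$ with at least one edge. The edge stabilizers are infinite, quasi-convex in $\Gamma$, and of infinite index in the adjacent vertex stabilizers. We regard $G=\operatorname{QI}(\Gamma)$ as a group of homeomorphisms of $Z=\partial\Gamma$, and we assume:

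**(R1)** $G$ permutes the vertex sets.

No vertex set is contained in another, so $G$ acts on $V=VT_0$. It need not preserve adjacency. Let $\mathcal L$ be the set of edge sets of $T_0$. A *cell* of a tree is a vertex or an edge.

**Proposition 3.2.** *The set $\mathcal L$ is $G$-invariant. There is an action of $G$ without inversions on a tree $T$, with $V\subset VT$ equivariantly, and an equivariant labelling of the cells $x$ of $T$ by sets $\Lambda_x\subset Z$, such that:*

- **(T1)** *$\Lambda_v=S_v$ for $v\in V$, and all other labels lie in $\mathcal L$. The label of an edge is contained in the labels of its endpoints.*
- **(T2)** *Each label is carried by finitely many cells.*
- **(T3)** *If two edges at a vertex $v$ have the same label, then that label is $\Lambda_v$.*

*Proof.* For a closed set $L$ with at least two points, let $V(L)=\{v\in V:L\subset S_v\}$. This set is finite. It spans a subtree of $T_0$ whose edges are those with $\Lambda_e\supset L$.

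Define the *blocks* of $L$ to be the classes of the equivalence relation on $V(L)$ generated by the condition $S_u\cap S_w\neq L$. They are the components obtained from this subtree by deleting the edges with $\Lambda_e=L$. Thus $L\in\mathcal L$ exactly when $L$ has at least two blocks. Blocks are defined from the vertex sets alone, so $\mathcal L$ is $G$-invariant.

Call $|V(L)|$ the *level* of $L\in\mathcal L$. Levels are bounded, since there are finitely many $\Gamma$-orbits. If $L\subsetneq L'$ in $\mathcal L$, then $V(L')$ lies in one block of $L$, so $L'$ has smaller level. Let $T_0^k\subset T_0$ consist of all vertices and the edges of level at most $k$.

We construct labelled $G$-forests $\Phi_k\supset V$ satisfying (T1)–(T3), with edge labels of level at most $k$. The components of $\Phi_k$ will correspond, via $V$, to those of $T_0^k$. Start with $\Phi_1=V$.

Given $\Phi_{k-1}$, subdivide each edge once, giving the new cells the label of that edge. Let $L$ have level $k$. Each block $b$ of $L$ lies in one component of $T_0^{k-1}$, hence in one component of $\Phi_{k-1}$. Its circumcenter $c(b)$ there is a vertex of the subdivision. Add a new vertex, and join it to $c(b)$ for each block $b$. Label all these new cells by $L$. Doing this for every $L$ of level $k$ defines $\Phi_k$.

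To see that $\Phi_k$ is a forest, contract the components of $T_0^{k-1}$ in $T_0^k$. In the resulting forest, the edges with edge set $L$ form a subtree whose vertices are the blocks of $L$. Replacing each of these edge-disjoint subtrees by a star on its vertices gives a forest with the same components. This is precisely the graph obtained from $\Phi_k$ by contracting the components of $\Phi_{k-1}$.

A finite-index subgroup of $\operatorname{Stab}_\Gamma(L)$ fixes $b$ pointwise, so it preserves $\Lambda_{c(b)}$. Its limit set is $L$, so $L\subset\Lambda_{c(b)}$. This gives (T1).

The edges labelled $L$ form a finite subdivided star whose non-leaf vertices are labelled $L$. This gives (T2) and (T3). Orienting each star away from its center shows that there are no inversions. Take $T=\Phi_k$ for $k$ large. ∎

## 4. Common covers

Under Assumption 3.1, for $v\in V$ let $q_v:G_v\to\operatorname{Homeo}(S_v)$ be restriction, and put $Q_v=q_v(G_v)$. This section proves the following criterion.

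**Theorem 4.1.** *Suppose that Assumption 3.1 holds, that the vertex stabilizers of $T_0$ are virtually special, and that:*

**(R2)** *$q_v(\Gamma_v)$ has finite index in $Q_v$ for every $v\in V$.*

*Then every finitely generated group $\Gamma'$ quasi-isometric to $\Gamma$ is abstractly commensurable to $\Gamma$.*

We first pass to finite-index subgroups whose cell stabilizers match, and then assemble these into a common cover. Throughout, $T$ is the tree of Proposition 3.2. For a cell $x$, put
$$V(x)=\{w\in V:\Lambda_x\subset S_w\},\qquad Z_x=\bigcup_{w\in V(x)}S_w.$$
The set $V(x)$ is finite and nonempty. If $e\in\operatorname{lk}(v)$, then $V(v)\subset V(e)$.

### 4.1. Matching the stabilizers

Identify $\partial\Gamma'$ with $Z$. This gives a homomorphism $\Gamma'\to G$ with finite kernel. The labels form a null family. By Lemma 2.1 and (T2), both $\Gamma$ and $\Gamma'$ act cocompactly on $T$, and the stabilizer of a cell $x$ in either group is quasi-convex with limit set $\Lambda_x$.

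Let $v\in V$. By (R2), $Q_v$ is hyperbolic, is virtually torsion-free, and acts properly on the triples of distinct points of $S_v$. The group $\Gamma'_v$ acts properly and cocompactly on these triples, so it maps to $Q_v$ with finite kernel and finite-index image.

It follows that a finite-index subgroup of $\Gamma_v'$ acts geometrically on a CAT(0) cube complex. By (S1), $\Gamma'_v$ is virtually special. Every other cell stabilizer is commensurable to a quasi-convex subgroup of some $\Gamma'_v$. So $\Gamma'$ is virtually special by (S2), as is $\Gamma$.

Choose $d$ so that each $Q_v$ has a torsion-free subgroup of index at most $d$. Let $R_v$ be the intersection of all subgroups of $Q_v$ of index at most $d$. The groups $R_v$ are torsion-free, have finite index, and are permuted by $G$.

By (S3), we may replace $\Gamma$ and $\Gamma'$ by torsion-free finite-index normal subgroups $\Delta$ with the following properties.

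- **(N1)** $q_v$ embeds $\Delta_v$ in $R_v$ for every $v\in V$.
- **(N2)** An element of $\Delta$ that preserves a label $L$ fixes every cell whose label contains $L$.

Indeed, only finitely many cells have a label containing $L$. So these conditions ask that $\Delta$ meet each label stabilizer inside a prescribed finite-index subgroup, and there are finitely many orbits of labels.

Now $\Gamma,\Gamma'\le G$. Let $\mathcal D$ be the set of all their $G$-conjugates. Every $\Delta\in\mathcal D$ satisfies (N1) and (N2), and consists of quasi-isometries with constants depending only on $\Delta$.

**Lemma 4.2.** *Let $\Delta,\Delta'\in\mathcal D$. Suppose $\delta\in\Delta_x$ and $\delta'\in\Delta'$ agree on $S_w$ for some $w\in V(x)$. Then $\delta'$ fixes $x$, and the two elements agree on $Z_x$. If $x$ is a vertex, they also agree on $\operatorname{lk}(x)$.*

*Proof.* Both elements preserve $\Lambda_x\subset S_w$. By (N2), they fix $x$ and every $u\in V(x)$.

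The elements $\delta^k\delta'^{-k}$, for $k\in\mathbb Z$, are quasi-isometries with uniform constants, and they fix $S_w$ pointwise. They therefore move a basepoint a bounded distance and form a relatively compact subset of $\operatorname{Homeo}(Z)$. Since $Q_u$ acts properly on triples, the elements $q_u(\delta)^kq_u(\delta')^{-k}$ take finitely many values.

Hence $q_u(\delta)^j=q_u(\delta')^j$ for some $j>0$. Roots are unique in the torsion-free hyperbolic group $R_u$, so $q_u(\delta)=q_u(\delta')$.

Finally, let $e\in\operatorname{lk}(x)$. If $\Lambda_e=\Lambda_x$, then both elements fix $e$ by (N2). Otherwise $\delta e$ and $\delta'e$ are edges at $x$ with the same label, different from $\Lambda_x$. They are equal by (T3). ∎

For $w\in V$, define
$$D_w=\bigcap_{\Delta\in\mathcal D}q_w(\Delta_w).$$
The subgroups being intersected have bounded index in the finitely generated group $Q_w$, because $\Gamma$ and $\Gamma'$ have finitely many orbits in $V$. So $D_w$ has finite index in $Q_w$.

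For a cell $x$ and $\Delta\in\mathcal D$, choose $w\in V(x)$ and set
$$N_x(\Delta)=\{\delta\in\Delta_x:q_w(\delta)\in D_w\}.$$
If $\delta\in N_x(\Delta)$, then every $\Delta'\in\mathcal D$ contains an element that agrees with $\delta$ on $S_w$, and hence on $Z_x$ by Lemma 4.2. This has three consequences.

- $N_x(\Delta)$ does not depend on $w$.
- Restriction to $Z_x$ maps $N_x(\Delta)$ isomorphically onto a group $D_x$ that does not depend on $\Delta$. In particular, $gD_xg^{-1}=D_{gx}$ for all $g\in G$.
- If $e\in\operatorname{lk}(v)$, then $N_e(\Delta)=N_v(\Delta)\cap\Delta_e$. This follows by choosing $w\in V(v)$.

Thus the finite groups $\Delta_x/N_x(\Delta)$ form a graph of groups, whose fundamental group is a virtually free quotient of $\Delta$. The preimage of a torsion-free finite-index subgroup has cell stabilizers exactly $N_x(\Delta)$. From now on, $\Gamma$ and $\Gamma'$ denote such finite-index subgroups, while $\mathcal D$ is unchanged.

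For each $g\in G$ we now have isomorphisms
$$\theta_{g,x}:\Gamma_x\cong D_x\xrightarrow{\ d\,\mapsto\, gdg^{-1}\ }D_{gx}\cong\Gamma'_{gx}.$$
If $e\in\operatorname{lk}(v)$, then $\theta_{g,v}$ restricts to $\theta_{g,e}$.

### 4.2. Gluing

Let $K_x\le G_x$ consist of the elements that centralize $D_x$ and, when $x$ is a vertex, fix $\operatorname{lk}(x)$ pointwise. Then $gK_xg^{-1}=K_{gx}$. Also $K_v\le K_e$ for $e\in\operatorname{lk}(v)$, because restriction $D_e\to D_v$ is injective. Lemma 4.2 gives
$$\theta_{g,x}(\gamma)\in g\gamma K_xg^{-1}\qquad(\gamma\in\Gamma_x).\tag{4.1}$$
Put $O_x=K_x\Gamma_x$. By (4.1), $gO_xg^{-1}=K_{gx}\Gamma'_{gx}=O_{gx}$ for all $g\in G$. In particular, $O_x$ is normal in $G_x$.

**Lemma 4.3.** *The index $[G_x:O_x]$ is finite.*

*Proof.* Choose $w\in V(x)$. Let $G_x^0\le G_x$ be the finite-index subgroup that fixes $w$ and all cells labelled $\Lambda_x$. Its image in $Q_w$ preserves $\Lambda_x$. By (N2), $q_w(\Gamma_x)$ is the stabilizer of $\Lambda_x$ in $D_w$, so it has finite index in $q_w(G_x^0)$.

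An element of $G^0_x$ that is trivial on $S_w$ centralizes $D_x$, since $D_x\to D_w$ is injective. When $x$ is a vertex, it also fixes $\operatorname{lk}(x)$ by (T3). So it lies in $K_x$. ∎

*Proof of Theorem 4.1.* Consider pairs $(x,g)$, where $x$ is a vertex or an oriented edge and $g\in G$, under the equivalence relation
$$(x,g)\sim(\gamma x,\gamma'gk\gamma^{-1})\qquad(\gamma\in\Gamma,\ \gamma'\in\Gamma',\ k\in K_x).$$
By Lemma 4.3 there are finitely many classes $[x,g]$. Call the vertex classes *bricks*, and choose a representative $(v,g)$ of each.

The *faces* of this brick are the $\Gamma_v$-orbits in $\operatorname{lk}(v)$. The face $\Gamma_ve$ has *type* $[e,g]$. By (4.1), the type is well defined, and $g$ carries the faces bijectively to the $\Gamma'_{gv}$-orbits in $\operatorname{lk}(gv)$.

We count the faces of a given type $[e,g]$ over all bricks. Let $v=\tau(e)$. Faces correspond to classes of pairs for the finer relation that allows only $k\in K_{\tau(e)}$. Each pair of type $[e,g]$ is equivalent under this finer relation to a pair $(e,g')$ with $g'\in gO_e$. By (4.1), two such pairs are equivalent exactly when they lie in the same coset of $K_v\Gamma_e=O_v\cap G_e$. So the number of faces of this type is
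$$[O_e:O_v\cap G_e]=\frac{[G_v:O_v]}{[G_v:G_eO_v]\,[G_e:O_e]}.$$

Let $n(x)$ be the number of $\Gamma$-orbits in $Gx$, and put $\mu(x)=n(x)[G_x:O_x]$. The index $[G_v:G_eO_v]$ counts the $\Gamma_v$-orbits in $G_ve$, so it equals $n(e)/n(v)$. The number of faces is therefore $\mu(v)/\mu(e)$.

Let $m$ be a common multiple of the numbers $\mu(v)$. Take $m/\mu(v)$ copies of each brick $[v,g]$. There are now $m/\mu(e)$ faces of type $[e,g]$, and equally many of the different type $[\bar e,g]$. Match them in pairs.

We define graphs of groups $\mathcal H$ and $\mathcal H'$ on the resulting finite graph. A copy of the brick $(v,g)$ carries $\Gamma_v$ in $\mathcal H$ and $\Gamma'_{gv}$ in $\mathcal H'$. For matched faces represented by $(e_1,g_1)$ and $(e_2,g_2)$, write
$$(\bar e_2,g_2)=(\gamma e_1,\gamma'g_1k\gamma^{-1}),\qquad k\in K_{e_1}.$$
In $\mathcal H$, glue $\Gamma_{e_1}$ to $\Gamma_{e_2}$ by conjugation by $\gamma$. In $\mathcal H'$, glue $\Gamma'_{g_1e_1}$ to $\Gamma'_{g_2e_2}$ by conjugation by $\gamma'$. Since $k$ centralizes $D_{e_1}$,
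$$\theta_{g_2,e_2}(\gamma a\gamma^{-1})=\gamma'\theta_{g_1,e_1}(a)\gamma'^{-1}\qquad(a\in\Gamma_{e_1}).$$
So the maps $\theta$ give an isomorphism $\mathcal H\cong\mathcal H'$.

The natural map from $\mathcal H$ to the quotient graph of groups of $\Gamma\curvearrowright T$ is an isomorphism on vertex and edge groups and a bijection on links. It is therefore a finite cover. The same holds for $\mathcal H'$ and $\Gamma'$. The fundamental group of a component of $\mathcal H$ thus has finite index in both groups. ∎

## 5. Quasi-isometric rigidity

*Proof of Theorem A.* The group $\Gamma$ is hyperbolic with quasi-convex edge groups, and its vertex groups are virtually special. It remains to verify (R1) and (R2).

Property (R1) goes back to [MSW], and we give a short proof. By [BM], $\dim\Lambda_e=\operatorname{cd}\Gamma_e-1\le\dim S_v-2$ for each endpoint $v$ of $e$.

Assume inductively that homeomorphisms of $Z$ permute the vertex spheres of dimension greater than $m$. Let $f$ be a homeomorphism, let $\dim S_v=m$, and put $\Sigma=fS_v$. We claim that $\dim(\Sigma\cap\Lambda_e)\le m-2$ for every edge $e$.

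This is clear if an endpoint $u$ of $e$ has $\dim S_u\le m$. Otherwise $f^{-1}S_u=S_{u'}$ for some $u'\neq v$. Then $f^{-1}(\Sigma\cap\Lambda_e)\subset S_v\cap S_{u'}$ lies in an edge set at $v$, which proves the claim.

So $\Sigma\setminus\Lambda_e$ is connected and dense in $\Sigma$, and $\Sigma$ lies on one side of $e$. By Lemma 2.2, $\Sigma\subset S_w$ for some $w$. If $\dim S_w>m$, then $S_v$ would lie in the larger vertex sphere $f^{-1}S_w$, which is impossible. By invariance of domain, $\Sigma=S_w$.

For (R2), consider the pattern $\{L\in\mathcal L:L\subset S_v\}$. By Proposition 3.2, $Q_v$ preserves it, and $Q_v$ consists of quasiconformal maps. Biswas's theorem [Bi] states the following, for $n\ge3$. Suppose a quasiconformal map of $\partial\mathbb H^n$ preserves a nonempty null family of proper closed non-singleton subsets that is invariant under a uniform lattice. Then the map is conformal.

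Hence $Q_v\le\operatorname{Isom}(\mathbb H^n)$. The identity component of its closure fixes each member of the pattern and is normalized by $\Gamma_v$. It is trivial by Borel density. So $Q_v$ is discrete and contains the lattice $\Gamma_v$ with finite index. Theorem 4.1 now applies. ∎

*Proof of Corollary B.* The vertex groups are cubulated [KM, BW], and $F$ is quasi-convex by (S4). A path of length three has an interior vertex of each type, so its stabilizer is trivial. ∎

**Remark 5.1.** Codimension was used only to obtain infinite index and (R1). Infinite-index edge groups of codimension one are therefore allowed whenever (R1) holds, for example under the crossing graph condition of [MSW].

Theorem 4.1 also settles the other family left open in [MSSW, §11.2]: amalgams of cubulated hyperbolic surface-by-free groups over maximal cyclic subgroups. There (R1) is verified in [MSSW]. Property (R2) follows from [FM, Theorem 1.3], or from [Bi] when the free quotient is cyclic.

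## 6. Edge groups of codimension one

### 6.1. Walls and pieces

In this subsection, $\Gamma$ is the fundamental group of a finite graph of closed hyperbolic 3-manifold groups with at least one edge. The edge groups at each vertex form a malnormal family of quasi-convex subgroups. Each edge group is the free product of a closed surface group and a possibly trivial free group.

Distinct edges have disjoint edge sets. The components of an edge set are points and circles, and we call the circles *walls*. Each wall lies in two vertex spheres and misses the others.

The walls in $S_v$ form a null family of disjoint circles, dual to a tree on which $\Gamma_v$ acts cocompactly. The limit sets of the vertex stabilizers of this tree are the *pieces* of $S_v$. Each piece is a Sierpiński carpet whose peripheral circles are walls, and each wall lies in exactly four pieces. By Lemma 2.2, a subset of $S_v$ with at least two points that lies on one side of every wall is contained in a piece.

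Homeomorphisms of $Z$ need not preserve the vertex spheres. The next lemma is a substitute. Lafont [La] proved a statement of this kind for hyperbolic P-manifolds, by a different argument.

**Lemma 6.1.** *Every homeomorphism $f$ of $Z$ permutes the pieces, and hence the walls.*

*Proof.* Call a point *ordinary* if it lies in no edge set. We use the fact that if a compact subset of $S^2$ separates two points, then so does one of its components.

*Step 1. If $p\ne q$ are ordinary points of a piece $\mathcal P\subset S_v$, then some loop $\beta$ in $\mathcal P\setminus\{p,q\}$ is essential in $Z\setminus\{p,q\}$.*

Take a round circle separating $p$ from $q$, and push it out of the complementary discs of $\mathcal P$, which form a null family. The resulting loop $\beta$ generates $\pi_1(S_v\setminus\{p,q\})$. It suffices to extend a homotopy equivalence $\omega:S_v\setminus\{p,q\}\to S^1$ over $Z\setminus\{p,q\}$.

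Let $\iota(e)=v$. No component of $\Lambda_e$ separates $p$ from $q$, so $\Lambda_e$ does not. By Borsuk's separation criterion, $\omega|_{\Lambda_e}$ lifts to $\mathbb R$. When $\omega(\Lambda_e)$ lies in a short arc, choose a lift with values in an equally short interval. Extend the lift over $Z_e$ by Tietze's theorem, keeping its values in the same interval.

The sets $Z_e$ are disjoint, form a null family, and together with $S_v$ cover $Z$. So these extensions define a continuous map.

*Step 2. Let $p,q$ be ordinary points of an embedded 2-sphere $\Sigma\subset Z$. If a wall $c\subset\Sigma$ separates them in $\Sigma$, then every loop in $\Sigma\setminus\{p,q\}$ is null-homotopic in $Z\setminus\{p,q\}$.*

The wall $c$ generates $\pi_1(\Sigma\setminus\{p,q\})$. It bounds four discs in vertex spheres, and an ordinary point lies in at most one of them. So one of these discs misses both $p$ and $q$.

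*Step 3.* Let $\mathcal P\subset S_v$ be a piece. Every nonempty open subset of $\mathcal P$ contains a tripod, and no edge set does. By Baire's theorem, the set $\mathcal P_0$ of points $p\in\mathcal P$ such that $p$ and $fp$ are both ordinary is dense.

Let $p\neq q$ lie in $\mathcal P_0$, and take $\beta$ from Step 1. By Step 2, no wall contained in $\Sigma=fS_v$ separates $fp$ from $fq$ in $\Sigma$. The components of $\Sigma\cap\Lambda_e$ are points, arcs and walls, so $\Sigma\cap\Lambda_e$ does not separate them either. Hence $f\mathcal P$ lies on one side of every edge. By Lemma 2.2, it lies in some $S_w$.

Now $f\beta\subset S_w$. Applying Step 2 to $\Sigma=S_w$ shows that $f\mathcal P$ lies on one side of every wall of $S_w$. So $f\mathcal P$ lies in a piece. The same holds for $f^{-1}$, and no piece contains another, so $f\mathcal P$ is a piece. ∎

*Proof of Theorem E.* Here each edge set is a single wall, so the incidence graph of pieces and walls is a tree. By (S2) and (S3), we may pass to a finite-index subgroup in which each wall stabilizer fixes the four adjacent pieces. Equivariantly collapse one edge at each wall. The vertex sets of the resulting tree are the pieces, so (R1) holds by Lemma 6.1.

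A piece stabilizer is a convex cocompact Kleinian group whose limit set is a carpet. By Thurston's theorem (see [Mc]), it is virtually the fundamental group of a compact hyperbolic 3-manifold with totally geodesic boundary. Such a group has finite index in its quasi-isometry group [Fr, BKM]. This gives (R2), and Theorem 4.1 applies. ∎

### 6.2. Construction of the two groups

We will glue four copies of a manifold along their boundary. Two copies form a *core* and the other two are *caps*. We then add relations linking the caps, either straight or crosswise.

**Lemma 6.2.** *There is a compact hyperbolic 3-manifold $P$ with connected totally geodesic boundary such that $\Pi=\pi_1P$ contains a malnormal subgroup $W*F$, where $W=\pi_1\partial P$ and $F$ is free of rank eight.*

*Proof.* Start with any compact hyperbolic 3-manifold $P_1$ with connected totally geodesic boundary [Th, §3.3], and let $W$ be its boundary group. Choose a small disc $D$, centered in $\Lambda(\pi_1P_1)\setminus\Lambda W$, that is disjoint from its nontrivial $W$-translates. Choose a Schottky subgroup $F$ of rank eight whose defining discs lie in $D$. By ping-pong, $\langle W,F\rangle=W*F$.

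This subgroup is quasi-convex and separable, by (S4) and (S3) applied to the double of $P_1$. By [HrW, Theorem 9.3], a separable quasi-convex subgroup of a torsion-free hyperbolic group is malnormal in some finite-index subgroup. Let $P_2\to P_1$ be the corresponding cover. One of its boundary components has group $W$.

If this is the only boundary component, take $P=P_2$. Otherwise, double $P_2$ along the other components and cap off the mirror copy of the $W$-component with $P_1$. In the resulting manifold $P$, the lifts of the original $P_2$ are disjoint convex sets. So $\pi_1P_2$ is malnormal in $\Pi$. ∎

Let $x,y,t$ be three elements of a basis of $F$. Take reduced words $w_1,\dots,w_4$ in $x,y$, of a large common length $\ell$, such that no word of length $\ell/10$ occurs twice as a subword of $w_1^{\pm1},\dots,w_4^{\pm1}$. Random words have this property. Let $U\le F$ be generated by
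$$u_0=t,\quad u_1=w_1^{-1}txt^{-1},\quad u_2=w_2^{-1}tyt^{-1},\quad u_3=w_3,\quad u_4=w_4.$$

**Lemma 6.3.** *The group $U$ is free on $u_0,\dots,u_4$ and malnormal in $F$. It contains no nontrivial word of length at most two in $x,y$.*

*Proof.* Fold the rose with petals $t$, $w_1^{-1}tx$, $w_2^{-1}ty$, $w_3$, $w_4$. The middle four-fifths of the words $w_i$ survive as four disjoint arcs. The rest of the folded graph is a tree of radius at most $\ell/10+2$, together with a $t$-loop at the basepoint. This gives the claims about rank and length.

For malnormality, suppose a nontrivial cyclically reduced word labels closed paths at two vertices. We must show that the vertices coincide. If both paths avoid the four arcs, then both are powers of the $t$-loop.

Otherwise, after squaring the word, one path traverses a whole arc. The other reads the same subword and spends at most $\ell/5+4$ consecutive steps of it in the tree. So it reads $\ell/10$ consecutive letters of that subword inside an arc. By the choice of the $w_i$, the two paths are then at the same position. Since the graph is folded, they coincide. ∎

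Let $R_0,R_1,C_0,C_1$ be four copies of $\Pi$, amalgamated along $W$. A superscript $(j)$ denotes the copy of an element in $R_j$ or $C_j$. In the groups $C_j$, we name the basis of $F$ as $b_1,\dots,b_4,c_1,\dots,c_4$.

Let $\sigma$ be the automorphism of $U$ that fixes $u_0$ and exchanges $u_1\leftrightarrow u_3$ and $u_2\leftrightarrow u_4$. Define the core group by
$$K=\langle R_0*_WR_1\mid u_i^{(0)}=\sigma(u_i)^{(1)},\ 0\le i\le4\rangle=R_0*_{W*U}R_1.$$
Put $(h_1,h_2,h_3,h_4)=(x^{(0)},y^{(0)},x^{(1)},y^{(1)})$. The five relations say that $t^{(0)}=t^{(1)}=:t$ and $th_it^{-1}=\phi(h_i)$, where $\phi(h_1),\dots,\phi(h_4)$ are
$$w_1^{(0)}w_3^{(1)},\qquad w_2^{(0)}w_4^{(1)},\qquad w_1^{(1)}w_3^{(0)},\qquad w_2^{(1)}w_4^{(0)}.$$
This way of hiding conjugation relations in a malnormal splitting is borrowed from Wise [Wi1].

The eight words $w_i^{(j)}$ freely generate a subgroup of the free group on the $h_i$. So $\phi$ is an injective endomorphism of that free group. The amalgam of the two copies of $W*\langle x,y,t\rangle$ embeds in $K$, and it is the free product of $W$ with the ascending HNN extension of $\phi$. Hence $H_0=\langle h_1,\dots,h_4\rangle$ is free of rank four, and
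$$H:=\langle W,H_0\rangle=W*H_0.$$

**Lemma 6.4.** *Every finite-index subgroup of $K$ contains a word of odd length in $h_1^{\pm1},\dots,h_4^{\pm1}$.*

*Proof.* In a finite quotient, $H_0$ and its subgroup $\phi(H_0)=tH_0t^{-1}$ have images of the same order, hence the same image. So $h_1z$ lies in the kernel for some $z\in\phi(H_0)$, and $z$ has even length. ∎

For $\epsilon\in\mathbb Z/2$, define
$$\Gamma_\epsilon=\big\langle K*_WC_0*_WC_1\ \big|\ b_i^{(j)}=h_i\,c_i^{(j+\epsilon)}h_i^{-1},\quad 1\le i\le4,\ j\in\mathbb Z/2\big\rangle.$$
Each $M_j=R_j*_WC_j$ is the fundamental group of the double of $P$, a closed hyperbolic 3-manifold.

**Proposition 6.5.** *We have $\Gamma_1=M_0*_EM_1$, where $E\cong W*F_{13}$ is malnormal and quasi-convex in both factors.*

*Proof.* If $h_i\in R_k$, the two relations involving $h_i$ read
$$h_i^{-1}b_i^{(k)}h_i=c_i^{(k+1)},\qquad h_ic_i^{(k)}h_i^{-1}=b_i^{(k+1)}.$$
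Each equates an element of $M_k$ with an element of $M_{k+1}$. So $\Gamma_1$ is obtained from $M_0*M_1$ by identifying $W$ and thirteen further elements.

Write either factor as $M=R*_WC$, and rename the basis of $F\le C$ as $d_1,\dots,d_8$. Put $g_0=1$ and $\{g_1,\dots,g_4\}=\{x^{\pm1},y^{\pm1}\}\subset R$. The identified elements generate
$$E=\langle J,\ g_0J_0g_0^{-1},\dots,g_4J_4g_4^{-1}\rangle,$$
where $J=W*U\le R$, $J_0=W*\langle d_5,\dots,d_8\rangle\le C$, and $J_i=\langle d_i\rangle\le C$ for $1\le i\le4$. By Lemmas 6.2 and 6.3, $J$ is malnormal in $R$, and $J_0,\dots,J_4$ form a malnormal family in $C$.

*Structure of $E$.* Form a star of groups with center $J$ and leaves $J_0,\dots,J_4$. The edge to $J_0$ carries $W$ and the other edges are trivial. Its fundamental group is $W*F_{13}$.

Map its Bass–Serre tree $T_E$ equivariantly to the tree $T_M$ of $R*_WC$, sending the center to $R$ and the leaves to $g_iC$. By the last assertion of Lemma 6.3 and normal forms in $W*F$, the double cosets $Jg_iW$ are distinct, and $J\cap g_iWg_i^{-1}=1$ for $i\ge1$. Also $J_i\cap W=1$ for $i\geq1$.

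So the map is locally injective, and hence injective. It follows that $E\cong W*F_{13}$ and that $\Gamma_1$ is the stated amalgam. The group $E$ is quasi-convex by (S4).

*Malnormality.* Since $W\le J$ and $W\le J_0$, the malnormality properties above show that no nontrivial element of $E$ fixes an edge leaving $T_E$. So the fixed set or axis of such an element lies in $T_E$.

Let $1\ne z\in E\cap mEm^{-1}$. Its fixed set or axis lies in $T_E\cap mT_E$. We may multiply $m$ on either side by elements of $E$, conjugating $z$ accordingly.

Suppose $z$ is elliptic. We may assume that it fixes either $R=mR$ or $g_iC=mg_lC$. In the first case, $m\in J$ by malnormality of $J$. In the second, $c=g_i^{-1}mg_l\in C$ satisfies $J_i\cap cJ_lc^{-1}\neq1$. So $i=l$ and $c\in J_i$, whence $m\in E$.

Suppose $z$ is hyperbolic. We may assume that its axis passes through $g_iC=mg_lC$. With $c$ as before, the subsets $J_iW/W$ and $cJ_lW/W$ of $C/W$ share two points. Adjusting $m$ again, we may assume that one of them is $W$ and that $c\in W$. The other gives an element of $J_i\setminus W$ that lies in $cJ_lW$. Normal forms in $W*F$ force $i=l$, and force $c=1$ unless $i=0$. Again $m\in E$. ∎

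Let $B=\langle C,h_1,\dots,h_4\mid b_i=h_ic_ih_i^{-1}\rangle$, a multiple HNN extension of $C\cong\Pi$. Since $W$ meets $\langle b_i\rangle$ and $\langle c_i\rangle$ trivially, the Bass–Serre tree of $H=W*H_0$ embeds in that of $B$. Thus $H$ embeds in $B$, and every subgroup of $H$ that is elliptic in the tree of $B$ is conjugate into $W$. Comparing presentations gives
$$\Gamma_0=B*_HK*_HB.\tag{6.1}$$

Let $Y_\epsilon$ be the finite complex formed from four copies of $P$, glued along $\partial P$, with one 2-cell for each of the thirteen relations. Then $\pi_1Y_\epsilon=\Gamma_\epsilon$.

**Proposition 6.6.** *The universal covers of $Y_0$ and $Y_1$ are isomorphic, by a map that carries lifts of core copies of $P$ to lifts of core copies, and lifts of caps to lifts of caps.*

*Proof.* Identifying the two caps, and the corresponding pairs of 2-cells, maps both complexes onto one complex $Y$. Its fundamental group is $A=K*_HB$. The pullback $\hat Y_\epsilon$ of the universal cover $\tilde Y$ is a connected cover of $Y_\epsilon$. It is obtained from $\tilde Y$ by doubling each lift of the cap and each lift of the four linking 2-cells.

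The lifts of the cap correspond to $A/C$, and each linking cell joins some $aC$ to $ah_iC$. Define $\chi:B\to\mathbb Z/2$ by $\chi(C)=0$ and $\chi(h_i)=1$. Choose representatives $a$ for $A/B$, and put $\kappa(abC)=\chi(b)$ for $b\in B$. Then $\kappa$ takes different values on the two caps joined by any linking cell.

Over each lifted cap, send copy $j$ to copy $j+\kappa$. Use the identity on the preimage of the core. This carries the linking cells of $\hat Y_0$ to those of $\hat Y_1$, so it defines an isomorphism $\hat Y_0\to\hat Y_1$. ∎

### 6.3. The groups are not commensurable

*Proof of Theorem C.* By Proposition 6.6, $\Gamma_0$ and $\Gamma_1$ act freely and cocompactly on the same locally finite complex. Both are torsion-free, so it suffices to show that they are not abstractly commensurable. We exhibit a coloring that is invariant under $\Gamma_0$ but cannot be invariant under any finite-index subgroup of $\Gamma_1$.

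Let $Z$ be the common boundary. Section 6.1 applies to $\Gamma_1$. The pieces are the limit sets of the lifts of the four copies of $P$, and we call them *core pieces* and *caps* accordingly. Each wall lies in two core pieces and two caps. Call these two caps *opposite*. Call two caps *linked* if they share a point that lies on no wall.

Using the action of $\Gamma_0$, give color $j$ to the translates of $\Lambda C_j$. Opposite caps have different colors. We claim:

$(*)$ *The intersection of a cap with a core piece, or with a cap of the other color, is contained in a single wall.*

The intersection is the limit set of the intersection $I$ of two quasi-convex subgroups of $\Gamma_0$. These subgroups fix different vertices of the Bass–Serre tree of (6.1). After conjugating, $I\le C\cap bHb^{-1}$ for some $b\in B$. Then $b^{-1}Ib$ is a subgroup of $H$ that is elliptic in the tree of $B$. So it is conjugate into $W$, which proves $(*)$.

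The two core pieces at a wall meet in a set containing a translate of $\Lambda(W*U)$. Together with $(*)$, this shows that a piece is a core piece exactly when it meets another piece in a set that properly contains a wall. By Lemma 6.1, every homeomorphism of $Z$ therefore permutes the caps and preserves the relations of being opposite and linked. By $(*)$, linked caps have the same color.

Suppose a finite-index subgroup $\hat\Gamma\le\Gamma_1$ is isomorphic to a finite-index subgroup of $\Gamma_0$. Pull the coloring back by the induced homeomorphism of $Z$. We obtain a $\hat\Gamma$-invariant coloring in which linked caps agree and opposite caps differ.

Now work in $\Gamma_1$, and put $\mathcal C_j=\Lambda C_j$. The caps $\mathcal C_j$ and $h_i\mathcal C_{j+1}$ share the fixed points of $b_i^{(j)}$. These points lie on no wall, because $W*F$ is malnormal in $\Pi$. So $g\mathcal C_j$ is linked to $gh_i\mathcal C_{j+1}$ for all $g$, $i$ and $j$.

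It follows that $h\mathcal C_1$ has the same color as $\mathcal C_0$ whenever $h$ is a word of odd length in the $h_i^{\pm1}$. By Lemma 6.4, some such $h$ lies in $\hat\Gamma$. Then the opposite caps $\mathcal C_0$ and $\mathcal C_1$ have the same color, a contradiction. ∎

## 7. Acylindricity is necessary

In this example the obstruction is orientability.

*Proof of Theorem D.* Let $P$ be a compact orientable hyperbolic 3-manifold with connected totally geodesic boundary. By duality, some $\chi\in H^1(P;\mathbb Z/2)$ is nonzero on $\partial P$. It is then nonzero on a one-holed torus $\Sigma\subset\partial P$ with geodesic boundary. Put $F=\pi_1\Sigma=\langle x,y\rangle$.

Let $N$ be the double of $P$. Let $N'$ be obtained from the double cover of $P$ defined by $\chi$, by identifying boundary points under the deck involution. Both are closed hyperbolic 3-manifolds containing $\Sigma$. Both doubly cover the orbifold $\mathcal O$ obtained by mirroring $\partial P$, with $\Sigma$ as the full preimage of $\Sigma$. The manifold $N$ is orientable, while the orientation character of $N'$ restricts to $\chi$ on $F$.

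With $w_1,w_2$ as in Section 6.2, define an injective endomorphism of $F$ by $\phi(x)=w_1(x^2,y^2)$ and $\phi(y)=w_2(x^2,y^2)$. Its image lies in $\ker\chi$. The group
$$K=\langle x,y,t\mid txt^{-1}=\phi(x),\ tyt^{-1}=\phi(y)\rangle$$
satisfies $C'(1/6)$ for large $\ell$, so it is hyperbolic. Set
$$\Gamma=\pi_1N*_FK=\langle\pi_1N,t\mid tft^{-1}=\phi(f),\ f\in F\rangle,\qquad\Gamma'=\pi_1N'*_FK.$$

The lifts of $\Sigma$ to $\mathbb H^3$ are disjoint convex sets, so $F$ is malnormal and quasi-convex in $\pi_1N$. Hence $\pi_1N$ is hyperbolic relative to $F$. By [Da, Theorem 0.1(2)], $\Gamma$ is hyperbolic relative to $K$, and is therefore hyperbolic.

Let $Y_K$ be the mapping torus of a cellular map $\Sigma\to\Sigma$ inducing $\phi$. The universal covers of $N\cup_\Sigma Y_K$ and $N'\cup_\Sigma Y_K$ are trees of copies of $\mathbb H^3$ and $\tilde Y_K$, glued along copies of $\tilde\Sigma$. An isomorphism over $\Sigma$ between two copies of $\tilde\Sigma$ extends over $\mathcal O$ to the adjacent copies of $\mathbb H^3$. It also extends over $Y_K$ to the adjacent copies of $\tilde Y_K$. Working outwards, we see that the two universal covers are isomorphic. So $\Gamma$ and $\Gamma'$ act geometrically on the same complex.

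A closed hyperbolic 3-manifold group fixes a vertex whenever it acts on a tree with free edge stabilizers. Otherwise its vertex stabilizers would have infinite index, and the Mayer–Vietoris sequence would give $H_3(\,\cdot\,;\mathbb Z/2)=0$. So every such subgroup of $\Gamma$ is conjugate into $\pi_1N$, and is orientable.

On the other hand, $F$ and $\phi(F)$ have the same image in every finite quotient of $\Gamma'$, as in Lemma 6.4. So every finite-index subgroup of $\Gamma'$ contains an element of $F\setminus\ker\chi$. Its intersection with $\pi_1N'$ is then the fundamental group of a closed non-orientable hyperbolic 3-manifold.

Orientability is detected by integral homology, so $\Gamma$ and $\Gamma'$ are not abstractly commensurable. Both are torsion-free, so they are not virtually isomorphic. ∎

## References

[Ag] I. Agol, *The virtual Haken conjecture*, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

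[BF] M. Bestvina and M. Feighn, *A combination theorem for negatively curved groups*, J. Differential Geom. 35 (1992).

[Bi] K. Biswas, *Flows, fixed points and rigidity for Kleinian groups*, Geom. Funct. Anal. 22 (2012).

[BKM] M. Bonk, B. Kleiner and S. Merenkov, *Rigidity of Schottky sets*, Amer. J. Math. 131 (2009).

[BM] M. Bestvina and G. Mess, *The boundary of negatively curved groups*, J. Amer. Math. Soc. 4 (1991).

[BN] A. Blass and P. M. Neumann, *An application of universal algebra in group theory*, Michigan Math. J. 21 (1974).

[Bo] B. Bowditch, *Cut points and canonical splittings of hyperbolic groups*, Acta Math. 180 (1998).

[BW] N. Bergeron and D. Wise, *A boundary criterion for cubulation*, Amer. J. Math. 134 (2012).

[Ca] R. Canary, *A covering theorem for hyperbolic 3-manifolds and its applications*, Topology 35 (1996).

[CG] D. Calegari and D. Gabai, *Shrinkwrapping and the taming of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 19 (2006). Tameness was proved independently by I. Agol.

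[CM] C. Cashen and A. Martin, *Quasi-isometries between groups with two-ended splittings*, Math. Proc. Cambridge Philos. Soc. 162 (2017).

[Da] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).

[FM] B. Farb and L. Mosher, *The geometry of surface-by-free groups*, Geom. Funct. Anal. 12 (2002).

[Fr] R. Frigerio, *Commensurability of hyperbolic manifolds with geodesic boundary*, Geom. Dedicata 118 (2006).

[GL] V. Guirardel and G. Levitt, *Trees of cylinders and canonical splittings*, Geom. Topol. 15 (2011).

[Ha] F. Haglund, *Commensurability and separability of quasiconvex subgroups*, Algebr. Geom. Topol. 6 (2006).

[HrW] G. C. Hruska and D. Wise, *Packing subgroups in relatively hyperbolic groups*, Geom. Topol. 13 (2009).

[HW] F. Haglund and D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).

[Ka] I. Kapovich, *The combination theorem and quasiconvexity*, Internat. J. Algebra Comput. 11 (2001).

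[KM] J. Kahn and V. Markovic, *Immersing almost geodesic surfaces in a closed hyperbolic three manifold*, Ann. of Math. 175 (2012).

[La] J.-F. Lafont, *Rigidity results for certain 3-dimensional singular spaces and their fundamental groups*, Geom. Dedicata 109 (2004).

[Le] F. T. Leighton, *Finite common coverings of graphs*, J. Combin. Theory Ser. B 33 (1982).

[Mc] C. McMullen, *Iteration on Teichmüller space*, Invent. Math. 99 (1990).

[MSSW] A. Margolis, S. Shepherd, E. Stark and D. Woodhouse, *Graphically discrete groups and rigidity*, arXiv:2303.04843.

[MSW] L. Mosher, M. Sageev and K. Whyte, *Quasi-actions on trees II: Finite depth Bass–Serre trees*, Mem. Amer. Math. Soc. 214 (2011).

[PW] P. Papasoglu and K. Whyte, *Quasi-isometries between groups with infinitely many ends*, Comment. Math. Helv. 77 (2002).

[Sc] R. Schwartz, *Symmetric patterns of geodesics and automorphisms of surface groups*, Invent. Math. 128 (1997).

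[SW] S. Shepherd and D. Woodhouse, *Quasi-isometric rigidity for graphs of virtually free groups with two-ended edge groups*, J. Reine Angew. Math. 782 (2022).

[Th] W. Thurston, *Three-dimensional geometry and topology*, Vol. 1, Princeton, 1997.

[TT] A. Taam and N. Touikan, *On the quasi-isometric rigidity of graphs of surface groups*, arXiv:1904.10482.

[Wi1] D. Wise, *A residually finite version of Rips's construction*, Bull. London Math. Soc. 35 (2003).

[Wi2] D. Wise, *The structure of groups with a quasiconvex hierarchy*, Ann. of Math. Stud. 209, Princeton, 2021.
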